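\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\cQ{\mathcal{Q}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{On the Integral Cohomology of Quasitoric Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12, 57R18, 14M25, 55T99}
\keywords{Orbifold, torus action, cohomology ring, torsion, spectral sequence}

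\begin{abstract}
We compare the cohomology of a $2n$--dimensional quasitoric orbifold with a ring $A$ read off from its combinatorial model, making no assumption on torsion or on the local groups. At a prime $p$ the groups agree if $n\le 3p-2$, and the rings agree if $n\le 3p-4$. For every $p$ and every $n\ge 3p-1$ we construct a projective toric orbifold for which the groups differ. This disproves a conjecture of Franz, and shows that the integral cycle map of a toric variety need not be injective. Over the integers, the groups agree for all quasitoric orbifolds exactly when $n\le4$, and the rings exactly when $n\le 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A quasitoric orbifold is determined by a simple $n$--polytope $P$ together with a lattice vector for each facet. Davis and Januszkiewicz \cite{DJ} computed the integral cohomology ring in the smooth case. For an arbitrary quasitoric orbifold $X$, Poddar and Sarkar \cite{PS} proved that $H^*(X;\QQ)$ is the quotient of the face ring of $P$ by a linear ideal.

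With integer coefficients there is usually torsion. Kuwata, Masuda and Zeng \cite{KMZ} computed the groups in degrees near $0$ and $2n$ and gave a necessary condition for the absence of $p$--torsion. Sufficient conditions were found in \cite{BSS,BNSS}, and Bahri, Sarkar and Song \cite{BSS} described the ring for projective toric orbifolds whose odd cohomology vanishes.

There is a natural candidate for the general answer. The filtration of $X$ by orbit dimension has a spectral sequence, studied for toric varieties by Fischli \cite{Fi}, Jordan \cite{Jo} and Totaro \cite{To2}. Its second page is a bigraded ring $A$ which is computed from $P$ and the facet vectors by integer linear algebra, and $A\otimes\QQ$ is the ring of Poddar and Sarkar. So one asks whether
\begin{equation}\label{formula}
H^*(X;R)\cong A\otimes R
\end{equation}
for rings $R$ smaller than $\QQ$. Franz \cite{Fr} proved that for smooth toric varieties the spectral sequence degenerates with any coefficients and has no additive extension problems. He conjectured the same for all toric varieties; see \cite[Section 5]{BFMH} and \cite[Section 4]{So}. Degeneration modulo $2$ is known for $n\le3$ \cite{BFMH}. Solomadin and Touz\'e \cite{ST} explain the rational case by a formality property of diagrams of tori, which is false over $\ZZ$ in general.

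In this article we find the exact range of dimensions in which \eqref{formula} holds additively at each prime. Write $\ZZ_p$ for the $p$--adic integers.
\begin{itemize}
\item With $R=\ZZ_p$, formula \eqref{formula} holds additively for all $X$ of dimension $2n$ if and only if $n\le 3p-2$ (Theorems \ref{groups} and \ref{counter}).
\item It is an isomorphism of rings for every $R\subset\QQ$ in which the primes $p<(n+4)/3$ are invertible (Theorem \ref{ring}).
\item With $R=\ZZ$ it holds for all $X$ additively if and only if $n\le4$, and multiplicatively if and only if $n\le3$ (Theorem \ref{integral}).
\end{itemize}
The excluded primes depend on $n$ alone, so the formula computes torsion. All our counterexamples are projective simplicial toric varieties. Hence Franz's conjecture fails at every prime, and it fails in complex dimension five. For odd $p$ we do not decide whether the \emph{ring} isomorphism holds at $p$ in the two dimensions $n=3p-3$ and $n=3p-2$.

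In section \ref{defs} we define $A$. In section \ref{approx} we approximate $X$ by diagrams of finite quotients of the torus, and in section \ref{cohom} we deduce the positive results. We use the power maps of the torus, as Totaro \cite{To2} did over $\QQ$. By themselves they give degeneration at $p$ for $n<2p$; the approximation is what reaches $3p-2$. The deletion and contraction argument of Lemma \ref{koszul} is in the spirit of Everitt and Turner \cite{ET}.

In section \ref{fail} we construct the counterexamples. Nonzero differentials of a similar kind occur for semidirect product groups \cite{To1} and for de Rham complexes \cite{Pe}, and these suggested where to look. We detect ours with a modulo $p$ version of the Minkowski weights of Fulton and Sturmfels \cite{FS}. Franz \cite{Fr}, addressing a question of Totaro, showed that the cycle map of a smooth toric variety is split injective. We find that for toric orbifolds it need not even be injective. Section \ref{eight} treats the ring structure for $n=4$.

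\section{Definitions and the orbit spectral sequence}\label{defs}

\subsection{Combinatorial models}
Following \cite{PS}, a combinatorial model $(P,N,\{\lambda_i\})$ consists of a simple $n$--polytope $P$ with facets $F_1,\dots,F_m$, a lattice $N$ of rank $n$, and vectors $\lambda_i\in N$ which are linearly independent whenever the corresponding facets meet. Let $K$ be the simplicial complex, including $\emptyset$, of those $\sigma$ for which $F_\sigma=\bigcap_{i\in\sigma}F_i$ is nonempty.

Put $T=N_\RR/N$. Let $N_\sigma$ be the saturation of the lattice spanned by the $\lambda_i$ with $i\in\sigma$, let $T_\sigma\subset T$ be the corresponding subtorus, and let
\[ L_\sigma=N/N_\sigma=H_1(T/T_\sigma). \]
The underlying space $X$ of the quasitoric orbifold is obtained from $P\times T$ by collapsing the cosets of $T_\sigma$ over $F_\sigma$. As $P$ is the order complex of the poset $K$, we have $X=\hocolim_{\sigma\in K}T/T_\sigma$; compare \cite{WZZ}. For a finite subgroup $\Gamma\subset T$ we write $L_\Gamma=H_1(T/\Gamma)$. This is the preimage of $\Gamma$ in $N_\RR$.

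\subsection{The ring $A$}
A homotopy colimit of tori $T(x)$ over a poset has a natural multiplicative spectral sequence with $E_2^{i,q}=\lim^i H^q(T(x);R)$, converging to its cohomology \cite{BK}. We denote the resulting decreasing filtration by $F^i$. A \emph{multiplicative splitting} is a bigrading $H^{i,q}\subset H^{i+q}$ of the cohomology ring with $F^i=\bigoplus_{j\ge i}H^{j,*}$.

\begin{defn}
Let $A=\bigoplus A^{i,q}$, where $A^{i,q}=\lim^i_{\sigma\in K}\Lambda^qL_\sigma^*$ has total degree $i+q$. The product is the cup product combined with the exterior product.
\end{defn}

The cellular chain complexes of the faces $F_\sigma$ form a projective resolution of the constant functor on $K^{\rm op}$. This has two consequences. First, $A^{*,q}$ is the cohomology of the finite complex
\begin{equation}\label{cellular}
\cdots\longrightarrow\bigoplus_{|\sigma|=n-i}\Lambda^qL_\sigma^*\longrightarrow\bigoplus_{|\sigma|=n-i-1}\Lambda^qL_\sigma^*\longrightarrow\cdots,
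\end{equation}
whose first displayed term has degree $i$ and whose differentials are signed sums of inclusions. Therefore $A^{i,q}=0$ unless $q\le i\le n$, the group $A^{q,q}$ is free, and $A^{i,0}=0$ for $i>0$.

Second, $H_*(X)$ is the homology of the double complex
\begin{equation}\label{double}
D(X)=\bigoplus_{\sigma\in K}\sigma\otimes C_*(T/T_\sigma).
\end{equation}
Here $C_*$ denotes normalized singular chains, $\sigma$ has degree $n-|\sigma|$, and the horizontal differential is the augmented simplicial coboundary combined with the projections. The filtration by $n-|\sigma|$ is the orbit filtration. It has $E^1_{i,q}=\bigoplus_{|\sigma|=n-i}\Lambda^qL_\sigma$.

Multiplication by an integer $g$ on $T$ induces a self-map $\psi$ of $X$. It acts on the $q$th row of the spectral sequence by $g^q$. Taking $g=2$ shows that the sequence degenerates over $\QQ$. By \cite[Section 5]{PS}, $H^*(X;\QQ)$ is generated by $H^2=A^{1,1}\otimes\QQ$, so $\psi$ acts on $H^{2q}(X;\QQ)$ by $2^q$. Hence $A^{i,q}$ is finite for $i\ne q$, and $A\otimes\QQ\cong H^*(X;\QQ)$ as rings.

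From now on $p$ is a prime and $g$ is a primitive root modulo $p$. Thus $g^k-1$ is a unit in $\ZZ_p$ unless $p-1$ divides $k$.

\section{Approximation by finite quotients of the torus}\label{approx}

\subsection{The spaces $X_r$}
Let $\cQ$ be the poset of those $x\in\ZZ_{\ge0}^m$ whose support lies in $K$. Let $\Gamma_x\subset T$ be generated by the points $p^{-x_j}\lambda_j$, and write $L_x=L_{\Gamma_x}$. The rank of a finite abelian $p$--group $\Gamma$ is $\dim\Gamma/p\Gamma$. The $x$ for which $\Gamma_x$ has rank at most $r$ form a downward closed subset $\cQ_r\subset\cQ$. Define
\[ X_r=\hocolim_{x\in\cQ_r}T/\Gamma_x . \]
Since $\Gamma_x\subset T_{\supp x}$, there is a map $f_r:X_r\to X$ commuting with $\psi$. Let $A_r^{i,q}$ be the second page for $X_r$ with coefficients in $\ZZ_p$.

\begin{lemma}\label{koszul}
Let $L$ be a lattice. Let $\mu_j\in p^{-1}L$, for $j$ in a finite set $\sigma$, span a subspace of dimension $s$ in $p^{-1}L/L$. Then the cochain complex
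\[ \bigoplus_{\tau\subset\sigma}\Lambda^q\Big(L+\sum_{j\in\tau}\ZZ\mu_j\Big)\otimes\FF_p, \]
graded by $|\tau|$, is exact in degrees less than $s-q$.
\end{lemma}

\begin{proof}
Use induction on $|\sigma|$. Suppose that some $\mu_j$ lies in the span of the others modulo $L$. The terms with $j\in\tau$ form the complex for $L+\ZZ\mu_j$ and $\sigma-\{j\}$, shifted up by one, and there the span has dimension at least $s-1$. The quotient is the complex for $L$ and $\sigma-\{j\}$, with the same $s$. Both are exact in the required degrees.

Otherwise the vectors $p\mu_j$ belong to a basis of $L\otimes\ZZ_{(p)}$, and the complex is a direct sum indexed by the $q$--element subsets of this basis. We may assume $q<s$. Then each subset misses some $p\mu_j$, so its summand is the cone of an isomorphism.
\end{proof}

\begin{prop}\label{range}
The map $f_r^*:A^{i,q}\otimes\ZZ_p\to A_r^{i,q}$ is an isomorphism for $i-q\ge n-r$.
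\end{prop}

\begin{proof}
Fix $q$. Let $C(\cQ_r)\to C(\cQ)\to C(K)$ be the complexes of free abelian groups computing the derived colimits of $\Lambda^qL_x$ and $\Lambda^qL_\sigma$.

The second map is a quasi-isomorphism modulo $p$. Indeed, the poset $\{x:\supp x\subset\sigma\}$ is directed, and the union of its lattices is $N+\sum_{j\in\sigma}\ZZ[1/p]\lambda_j$. This group maps onto $L_\sigma$ with $p$--divisible kernel. So the derived left Kan extension of $\Lambda^qL_x\otimes\FF_p$ along $\supp$ is $\Lambda^qL_\sigma\otimes\FF_p$.

To study the first map, consider the lattice cubes $[x-1_{\sigma-\tau},x]$ in $\RR^m$, where $x\in\cQ$ and $\tau\subset\sigma=\supp x$. Let $\cQ'$ be $\cQ$ or $\cQ_r$. For $y\in\cQ'$, the cubes with top corner in $\cQ'$ and bottom corner $\ge y$ form a star-shaped complex. These complexes give a projective resolution of the constant functor. We may therefore compute $C(\cQ')$ from the cubes, each carrying $\Lambda^qL$ of its bottom corner.

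Filter $C(\cQ)/C(\cQ_r)$ by the sum of the coordinates of the top corner $x$. Modulo $p$, the summand belonging to $x$ in the associated graded complex is that of Lemma \ref{koszul}, with
\[ L=N+pL_x,\qquad \mu_j=p^{-x_j}\lambda_j,\qquad s=\dim\Gamma_x/p\Gamma_x\ge r+1. \]
The term $\tau$ has chain degree $i=|\sigma|-|\tau|$. So homology can occur only for $i\le|\sigma|-s+q<n-r+q$.

Thus the cone of $C(\cQ_r)\to C(K)$ is acyclic modulo $p$ in all degrees $i\ge n-r+q$. By successive approximation its cohomology with coefficients in $\ZZ_p$ vanishes in those degrees. The long exact sequence gives the result.
\end{proof}

\subsection{Splitting in small rank}
Let $\cG_r$ be the poset of finite $p$--subgroups of $T$ of rank at most $r$. We work in the abelian category of functors from $\cG_r$ to $\ZZ_p$--modules.

\begin{lemma}\label{pd}
A functor $\mathcal F$ whose values are finitely generated and free has projective dimension at most $r$.
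\end{lemma}

\begin{proof}
Each $\Gamma$ has finitely many subgroups and $\ZZ_p$ is local. So $\mathcal F$ has a minimal resolution by sums of representable functors, and this resolution stays exact modulo $p$. Consider the cone of
\[ \hocolim_{\Gamma'\subsetneq\Gamma}\mathcal F(\Gamma')/p\longrightarrow\mathcal F(\Gamma)/p. \]
This construction sends the functor represented by $\Gamma$ to $\FF_p$ and the other representable functors to acyclic complexes. Hence its $k$th homology counts the generators at $\Gamma$ in the $k$th term of the resolution.

If $\Gamma'$ is a proper subgroup then so is $\Gamma'+p\Gamma$. The proper subgroups containing $p\Gamma$ are therefore cofinal. A chain of these has at most $r$ members, so the cone has no homology above degree $r$.
\end{proof}

\begin{prop}\label{split}
If $r\le p-1$, the spectral sequence of $X_r$ with coefficients in $\ZZ_p$ degenerates at the second page and its filtration splits. If $r\le p-2$, there is a multiplicative splitting $\widetilde H^{i,q}$ such that $\psi$ acts on $\widetilde H^{i,q}$ by $g^q$.
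\end{prop}

\begin{proof}
Let $\cC$ be the complex of functors $\Gamma\mapsto C_*(T/\Gamma;\ZZ_p)$, with homology $\cH_q$. Let $\cC'$ be $\cC$ or $\cC\otimes\cC$. Then $\psi$ acts on $H_l(\cC')$ by $g^l$. For morphisms in the derived category there is a $\psi$--equivariant spectral sequence
\[ \Ext^k(\cH_q,H_l(\cC'))\Longrightarrow\Hom(\cH_q[q],\cC'[k+q-l]). \]
By Lemma \ref{pd} it is confined to $0\le k\le r$.

Suppose $r\le p-1$. A differential leaving $(k,l)=(0,q)$ raises $l$ by an integer between $1$ and $p-2$. It commutes with $\psi$, so it vanishes. The identity of $\cH_q$ therefore lifts to $s_q:\cH_q[q]\to\cC$, and these maps give $\bigoplus\cH_q[q]\simeq\cC$. Pulling back along $x\mapsto\Gamma_x$ and taking homotopy colimits proves the first claim.

Suppose $r\le p-2$. On the graded pieces of $\Hom(\cH_q[q],\cC')$ the map $\psi$ acts by $g^q,\dots,g^{q+r}$, which are distinct modulo $p$. So every map $\cH_q\to H_q(\cC')$ has exactly one lift on which $\psi$ acts by $g^q$. Choose $s_q$ to be this lift of the identity. Let $\Delta:\cC\to\cC\otimes\cC$ be the Alexander--Whitney diagonal, inducing $\Delta_{a,b}:\cH_{a+b}\to\cH_a\otimes\cH_b$. By uniqueness,
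\[ \Delta s_q=\sum_{a+b=q}(s_a\otimes s_b)\Delta_{a,b}. \]
The cup product of $X_r$ is induced by $\Delta$ and the diagonal of the nerve of $\cQ_r$. Hence the splitting is multiplicative.
\end{proof}

\section{Cohomology groups and cohomology ring}\label{cohom}

\begin{theorem}\label{groups}
Let $X$ be a quasitoric orbifold of dimension $2n$ with $n\le3p-2$. Then its spectral sequence with coefficients in $\ZZ_p$ degenerates at the second page, and
\[ H^k(X;\ZZ_p)\cong\bigoplus_{i+q=k}A^{i,q}\otimes\ZZ_p . \]
\end{theorem}

\begin{proof}
Take $r=p-1$, so that $n-r\le2p-1$. Suppose that $d_s$, with $s\ge2$, is the first nonzero differential. It commutes with $\psi$, so $p-1$ divides $s-1$ and $s\ge p$. Its source has $i\ge q$, so its target has $i-q\ge 2s-1\ge 2p-1$. By Proposition \ref{range} this target injects into the spectral sequence of $X_r$. That sequence degenerates by Proposition \ref{split}, a contradiction.

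Let $F\subset H^k(X;\ZZ_p)$ be the step of the filtration formed by the pieces with $i-q\ge2p-1$. The map $f_r^*$ carries $F$ isomorphically onto the corresponding step for $X_r$, where the filtration splits. So $F$ is the sum of its graded pieces and is a direct summand of $H^k(X;\ZZ_p)$.

In the quotient by $F$, the piece with $i=q$ is a free quotient module and splits off. The remaining pieces have $1\le i-q\le2p-2$ and $i+q=k$. They involve at most $p-1$ consecutive values of $q$, so $\psi$ acts on them by scalars which are distinct modulo $p$. Hence they split as well.
\end{proof}

\begin{theorem}\label{ring}
Let $X$ be a quasitoric orbifold of dimension $2n$. Let $R$ be $\ZZ_p$ with $n\le3p-4$, or a subring of $\QQ$ in which all primes $p<(n+4)/3$ are invertible. Then $H^*(X;R)\cong A\otimes R$ as graded rings.
\end{theorem}

\begin{proof}
By Theorem \ref{groups} the spectral sequence degenerates, so it is enough to find a multiplicative splitting.

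First let $R=\ZZ_p$. Take $r=p-2$, so that $n-r\le2p-2$. The operator $\prod_{q=0}^n(\psi-g^q)$ annihilates the cohomology of both $X$ and $X_r$. Grouping its factors by the class $\bar q$ of $q$ modulo $p-1$ gives pairwise comaximal polynomials. We obtain a decomposition $H^*(X;\ZZ_p)=\bigoplus H_{\bar q}$, where $\psi-g^q$ is topologically nilpotent on $H_{\bar q}$. It is compatible with products, with the filtration and with $f_r^*$. For $i\ge q$ define
\[ H^{i,q}=\{h\in F^iH^{i+q}\cap H_{\bar q}\ :\ f_r^*h\in\widetilde H^{i,q}\}. \]
Clearly $H^{i,q}H^{i',q'}\subset H^{i+i',q+q'}$.

The map $f_r^*$ sends $F^iH^{i+q}\cap H_{\bar q}$ into
\[ \bigoplus_{j\ge0}\widetilde H^{i+j(p-1),\,q-j(p-1)}. \]
For $j\ge1$ the two indices differ by at least $2p-2$. So by Proposition \ref{range}, $f_r^*$ maps $F^{i+1}H^{i+q}\cap H_{\bar q}$ isomorphically onto the sum of the terms with $j\ge1$. Consequently each class in $A^{i,q}\otimes\ZZ_p$ has exactly one representative in $H^{i,q}$.

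Now let $R\subsetneq\QQ$; the case $R=\QQ$ was treated in section \ref{defs}. Each prime $p$ that is not invertible in $R$ gives a splitting $H_p^{i,q}$ as above. The groups $H_p^{i,q}$ with $i>q$ are finite, and their direct sum over all these $p$ is the torsion subgroup of $H^*(X;R)$. Projection along the $H^{q,q}_p$ defines a retraction onto this subgroup. Let $H^{i,q}$ consist of the classes which lie in $H_p^{i,q}$ for every such $p$. For $i>q$ this is $\bigoplus_pH_p^{i,q}$, and for $i=q$ it is the kernel of the retraction in degree $2q$. This is a multiplicative splitting.
\end{proof}

At the prime $2$ one more dimension can be gained.

\begin{prop}\label{three}
If $n\le3$ then $H^*(X;\ZZ)\cong A$ as graded rings.
\end{prop}

\begin{proof}
There is no room for differentials. Every $H^k$ has the single graded piece with $i=\lceil k/2\rceil$, except that for $n=3$ there is an extension $0\to A^{3,1}\to H^4\to A^{2,2}\to0$. We need a complement to $A^{3,1}$ containing $H^2\cdot H^2$.

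By \eqref{cellular}, $A^{3,1}$ is the character group of the finite group $\Gamma=\bigcap_iT_{\{i\}}$. Form $Z$ from $P\times T_{\{1\}}$ by collapsing the cosets of $\Gamma$ over $\partial P$. It maps to $X$. Its spectral sequence has $E_2^{0,0}=E_2^{0,1}=\ZZ$, has $E_2^{3,1}$ equal to the character group of $\Gamma$, and has no other terms. So $H^2(Z)=0$, and $A^{3,1}\to H^4(Z)$ is an isomorphism. The kernel of $H^4(X)\to H^4(Z)$ is the required complement.
\end{proof}

\section{Failure of degeneration}\label{fail}

We will construct a sum of orbit closures which vanishes in homology modulo $p$ but not on the second page.

\subsection{A relation on a simplex}
Let $[p]=\{0,\dots,p\}$ be the vertex set of $\Delta^p$, and let $t_0,\dots,t_p\in p^{-1}N$. For nonempty $S\subset[p]$ let $G_S\subset T$ be generated by the $t_s-t_{s'}$ with $s,s'\in S$. Put $G=G_{[p]}$. Let $\gamma$ be an integral cycle in $T/G$ representing
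\[ (t_1-t_0)\wedge\dots\wedge(t_p-t_{p-1})\in\Lambda^pL_G. \]
Form the double complex $D_\Delta=\bigoplus_{S\ne\emptyset}S\otimes C_*(T/G_S)$ as in \eqref{double}.

\begin{lemma}\label{relation}
The cycle $[p]\otimes\gamma$ is a boundary in $D_\Delta\otimes\FF_p$.
\end{lemma}

\begin{proof}
The simplicial cup product and the Pontryagin product make $D_\Delta$ a differential graded algebra, with unit $1=\sum_s\{s\}\otimes[0]$. The element $e=\sum_s\{s\}\otimes[t_s]$ is a cycle, because $t_s=t_{s'}$ in $T/G_{\{s,s'\}}$. Since $pt_s\in N$ we have $e^p=1$. Hence $(e-1)^p=0$ modulo $p$.

Let $\ell_s$ be the straight path from $0$ to $t_s$. The chain $\sum_s\{s\}\otimes\ell_s$ shows that $e-1$ is homologous, up to sign, to
\[ w=\sum_{s<s'}\{s,s'\}\otimes(\ell_{s'}-\ell_s). \]
So $w^p$ is a boundary modulo $p$. But $w^p=\pm[p]\otimes\prod_{s=1}^p(\ell_s-\ell_{s-1})$, and the product in this formula is homologous to $\gamma$.
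\end{proof}

Suppose that we have a cochain map $C^*(\Delta^p)\to C^{*+p-2}(K)$, written $S\mapsto c_S$, such that
\begin{equation}\label{support}
c_S(\sigma)\ne0\quad\Longrightarrow\quad G_S\subset T_\sigma .
\end{equation}
With the usual signs, the formula $\Psi(S\otimes a)=\sum_\sigma c_S(\sigma)\,\sigma\otimes a$ then defines a chain map $\Psi:D_\Delta\to D(X)$. By Lemma \ref{relation}, the cycle $\Psi([p]\otimes\gamma)$ vanishes in $H_*(X;\FF_p)$.

\subsection{A labelled triangulation}
For the rest of this section put $d=2p-1$ and $n=d+p=3p-1$. Let $N$ have basis $b_1,\dots,b_p,e_1,\dots,e_d$, and let $B$ be the span of the $b_s$. Take $t_0=0$ and $t_s=b_s/p$. Then $\gamma$ represents $p^{-p}b$, where $b=b_1\wedge\dots\wedge b_p$.

\begin{lemma}\label{model}
There is a triangulation $J$ of a convex polytope of dimension $d-1$, with vertices ranked by $1,\dots,d$ so that each top simplex has one vertex of each rank. There are also vectors $z_v\in B$ for its vertices and a cochain map $C^*(\Delta^p)\to C^{*+p-2}(J)$, $S\mapsto c_S$, with the following properties.
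\begin{enumerate}
\item If $c_S(\tau)\ne0$, then $G_S$ lies in the group generated by the $z_v/p$, $v\in\tau$.
\item The $z_v$ on any simplex of $\partial J$ span a proper subspace of $B/pB$.
\item The cochain $c_{[p]}$ is $\pm1$ on one top simplex and zero on the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR_1$ be the poset of nonempty subsets $U\subset\{1,\dots,p\}$. Let $\cR_2=\{\circ,+,-\}$, with $\circ<+$ and $\circ<-$. Let $\cR_3$ be the poset of nonempty simplices of the barycentric subdivision of $\Delta^{p-2}$. In $\cR_3$ fix a maximal chain $q_1<\dots<q_{p-1}$ starting at the barycenter of $\Delta^{p-2}$. Let $J$ be the order complex of the graded poset $\cR_1\times\cR_2\times\cR_3$. It triangulates $\Delta^{p-1}\times[-1,1]\times\Delta^{p-2}$. Set
\[ z_{(U,\circ,q_1)}=b_{\max U},\qquad z_{(U,+,q_i)}=b_i-b_{\max U}\quad\text{if } i\in U, \]
and let all other $z_v$ be zero.

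Define an order preserving map $\phi$ to $[p]$ by sending $(U,+,q)$ to $\max U$ and all other vertices to $0$. Let $o$ be the pullback to $J$ of the cocycle dual to the top simplex $(q_1,\dots,q_{p-1})$. Put $c_S=\phi^*(S^*)\cup o$, where $S^*$ is the cochain dual to $S$. This is a cochain map.

For (1) we may assume $k=|S|-1\ge1$. Write $\tau=(v_0<\dots<v_{k+p-2})$, and let $U_j$ be the first coordinate of $v_j$. Then $\phi$ maps $v_0,\dots,v_k$ bijectively to $S$. Hence $S-\{0\}\subset U_k$, and $v_{k+i-1}=(U_{k+i-1},+,q_i)$ for $1\le i<p$.

Put $M(i)=\max U_{k+i-1}$ for $i<p$, and $M(p)=p$. This function is nondecreasing. For $i\in U_k$ consider the iterates $i\le M(i)\le M^2(i)\le\cdots$. By induction each iterate $j<p$ lies in $U_{k+j-1}$, so $b_j-b_{M(j)}$ is one of the labels on $\tau$. Every fixed point of $M$ is at least $M(1)\ge i$. So the iterates end at the least fixed point, whatever $i\in U_k$ is. The labels therefore generate all $b_i-b_{i'}$ with $i,i'\in U_k$. If $0\in S$, then $v_0=(U_0,\circ,q_1)$ supplies in addition $b_{\max U_0}$, and $\max U_0\in U_k$. This proves (1).

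For (2), on a simplex over $\partial\Delta^{p-1}$ some $b_j$ never occurs. Over the end $+$ of the interval all labels have coordinate sum zero. Over the end $-$ and over $\partial\Delta^{p-2}$ all labels vanish.

For (3), the only simplex that contributes begins with $(\{1\},\circ,q_1)$, continues with $(\{1,\dots,j\},+,q_1)$ for $j=1,\dots,p$, and then runs through the remaining $q_i$.
\end{proof}

\subsection{A cycle modulo $p$}
Let $Y$ be obtained from $J$ by doubling every vertex, as in the octahedralization of \cite{ADOS}. Its vertices are the pairs $(v,s)$ with $s\in\{1,2\}$. A simplex $(\tau,s)$ of $Y$ is a simplex $\tau$ of $J$ with a choice of $s_k\in\{1,2\}$ for each rank $k$ that occurs in $\tau$. For $v$ of rank $k$ put
\[ \lambda(v,s)=z_v+p\,s\,e_k . \]
These vectors are linearly independent on each simplex of $Y$. Let $\lambda(\tau,s)$ be their exterior product, in order of rank. Modulo $p$ they lie in $B/pB$. So if $\tau$ is a top simplex, then $\lambda(\tau,s)$ is divisible by $p^{d-p}=p^{p-1}$.

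Orient simplices by rank, and let $[J]=\sum\eta(\tau)\tau$ be the fundamental chain. Define a chain of $Y$ with constant coefficients $\Lambda^dN$ by
\[ \zeta=\sum_{\tau,s}\eta(\tau)(-1)^{s_1+\dots+s_d}\,(\tau,s)\otimes p^{1-p}\lambda(\tau,s). \]

\begin{lemma}\label{cycle}
We have $\partial\zeta\equiv0$ modulo $p$.
\end{lemma}

\begin{proof}
Let $(\tau',s')$ be a simplex missing only the rank $k$. Since $\lambda(v,2)-\lambda(v,1)=pe_k$, its coefficient in $\partial\zeta$ is
\[ \pm(\partial[J])(\tau')\;p^{2-p}\lambda(\tau',s')\wedge e_k . \]
This is zero unless $\tau'\subset\partial J$. In that case the $d-1$ factors of $\lambda(\tau',s')$ span at most $p-1$ dimensions modulo $p$, by Lemma \ref{model}(2). So their product is divisible by $p^{p-1}$.
\end{proof}

\subsection{Construction of the orbifold}
We now place $Y$ in the boundary of a polytope. Self-intersections are allowed, but we keep them away from the supports of the $c_S$ with $|S|\ge2$.

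Choose $g_1,\dots,g_d\in\RR^p$ with algebraically independent coordinates. Let $\iota:Y\to J\times\RR^p$ be affine on simplices and send $(v,s)$ to $(v,sg_k)$, where $k$ is the rank of $v$. For a point of $J$, let $a_k$ be its barycentric coordinate at the vertex of rank $k$, or zero if there is no such vertex. Let $W\subset J$ be the closed set of points satisfying a relation
\begin{equation}\label{doublepoints}
\sum_{k\in I}\pm a_kg_k=0\qquad\text{with } |I|>p .
\end{equation}
Any $p$ of the $g_k$ are independent, so every multiple point of $\iota$ lies over $W$.

At a point of $W$ the maximum of the $a_k$ is attained at most $p-1$ times. Indeed, suppose it is attained on a set $I'$ of $p$ indices. Then $I'$ meets $I$, since $d=2p-1$. So \eqref{doublepoints} is a nontrivial relation among the vector $\sum_{I\cap I'}\pm g_k$ and the $g_k$ with $k\in I-I'$. These are at most $1+d-p=p$ vectors, and they are independent.

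For large $C$, identify $\iota(Y)$ with a subset of the facet $J\times[-C,C]^p\times\{C\}$ of the $n$--polytope $\Pi=J\times[-C,C]^{p+1}$. Cut $\partial\Pi$ into small cells by finitely many hyperplanes through an interior point of $\Pi$. Do this so that the faces of $\Pi$, the images of the simplices of $Y$, and the preimages of the simplices of $J$ become subcomplexes. Let $K$ be the barycentric subdivision of this cell complex. The fan of a hyperplane arrangement is the normal fan of a zonotope, and stellar subdivisions preserve polytopality. So $K$ is dual to a simple $n$--polytope $P$.

Send each vertex $y$ of $K$ to a vertex $\theta(y)$ of $J$ at which the projection of $y$ has a largest barycentric coordinate. This defines a simplicial map $\theta:K\to J$. If the cells are small enough, then by compactness of $W$,
\begin{equation}\label{small}
|\theta(\sigma)|\le p-1\quad\text{whenever $\sigma\in K$ has a vertex over $W$.}
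\end{equation}

\begin{lemma}\label{vectors}
There is a combinatorial model $(P,N,\{\lambda_y\})$ such that
\begin{enumerate}
\item if $y\in\iota(\tau,s)$, then $\lambda_y$ lies in the rational span of the vectors on $(\tau,s)$;
\item if $y$ does not lie over $W$, then $\lambda_y\equiv z_{\theta(y)}$ modulo $pN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(y)\subset N_\QQ$ be the subspace of vectors allowed by (1). We claim that $\dim E(y)>l$ if $y$ is the barycenter of an $l$--cell. This is clear if $y\notin\iota(Y)$.

Otherwise the points of $\iota^{-1}(y)$ lie in the interiors of simplices $(\tau,s),(\tau,s^{1}),\dots,(\tau,s^{u})$ over one simplex $\tau$ of $J$. Let $v_k$ be the vertex of $\tau$ of rank $k$, and let $I_j=\{k:s^j_k\ne s_k\}$. For vectors $h_k\in\RR^p$ consider the linear system
\begin{equation}\label{system}
\sum_{k\in I_j}a_kh_k=0\qquad(j=1,\dots,u),
\end{equation}
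with one unknown $a_k$ for each vertex of $\tau$. The cell of $y$ lies in the images of all these simplices. So it projects injectively to the solutions with $\sum a_k=1$ for $h_k=(3-2s_k)g_k$. The solution space for these $h_k$ therefore has dimension greater than $l$.

On the other hand, $E(y)$ consists of the vectors $\sum a_k\lambda(v_k,s_k)$ for which \eqref{system} holds with $h_k=\bigl(1-s_k/(3-s_k)\bigr)z_{v_k}$. The first choice of the $h_k$ is generic, so the second gives at least as large a solution space. This proves the claim.

If $y\in\iota(Y)$ does not lie over $W$, it has one preimage, and $E(y)\cap N$ contains a vector $\lambda(\theta(y),s)\equiv z_{\theta(y)}$. So for every $y$ the vectors allowed by (1) and (2) include a coset of $p(E(y)\cap N)$, which is Zariski dense in $E(y)$. Choose the $\lambda_y$ in order of increasing $l$. At each step we need only avoid finitely many subspaces of dimension at most $l$, one for each flag of proper faces of the cell.
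\end{proof}

\begin{theorem}\label{counter}
For every prime $p$ and every $n\ge3p-1$ there is a projective simplicial toric variety $X$ of complex dimension $n$ whose orbit spectral sequence with coefficients in $\FF_p$ does not degenerate at the second page. For this $X$ the modules $H^*(X;\ZZ_p)$ and $A\otimes\ZZ_p$ are not isomorphic, even if the grading is ignored.
\end{theorem}

\begin{proof}
Let $n=3p-1$, and let $X$ be given by Lemma \ref{vectors}. The cochains $\theta^*c_S$ satisfy \eqref{support}. This is trivial for $|S|=1$. If $|S|\ge2$ and $\theta^*c_S(\sigma)\ne0$, then $|\theta(\sigma)|\ge p$. By \eqref{small} and Lemma \ref{vectors}(2), $T_\sigma$ contains $z_v/p$ for all $v\in\theta(\sigma)$. So it contains $G_S$ by Lemma \ref{model}(1).

Hence $\Psi([p]\otimes\gamma)$ is defined and vanishes in $H_{2p}(X;\FF_p)$. It is concentrated in bidegree $(p,p)$, where it represents
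\[ \alpha=\sum_{|\sigma|=d}\theta^*c_{[p]}(\sigma)\ \sigma\otimes p^{-p}b\ \in\ E^1_{p,p}. \]
We show that $\alpha\ne0$ in $E^2_{p,p}$ modulo $p$.

Subdivide $\iota_*\zeta$ to obtain a chain $\sum_{|\sigma|=d}\sigma\otimes\omega_\sigma$ of $K$. It is a cycle modulo $p$ by Lemma \ref{cycle}. By Lemma \ref{vectors}(1) we have $\omega_\sigma\in\Lambda^dN_\sigma$. So
\[ \mu\Big(\sum\sigma\otimes a_\sigma\Big)=\sum\omega_\sigma\wedge a_\sigma\in\Lambda^nN\cong\ZZ \]
is well defined for $a_\sigma\in\Lambda^pL_\sigma$. The cycle condition says that $\mu$ vanishes modulo $p$ on the image of $d^1$.

The map $\theta$ sends each vertex in $\iota(\tau,s)$ to a vertex of $\tau$. So it carries the subdivided simplex $\iota(\tau,s)$ to $\tau$ with degree one. Moreover
\[ p^{1-p}\lambda(\tau,s)\wedge p^{-p}b=s_1\cdots s_d\ e_1\wedge\dots\wedge e_d\wedge b . \]
By Lemma \ref{model}(3),
\[ \mu(\alpha)=\pm\sum_{s\in\{1,2\}^d}(-1)^{s_1+\dots+s_d}s_1\cdots s_d=\pm(2-1)^d=\pm1 . \]
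Thus $\alpha$ is nonzero on the second page and zero in homology, and the spectral sequence does not degenerate.

To obtain a toric variety, regard $P$ as a polytope in $N^*_\RR$. Replace each $\lambda_y$ by a vector $\lambda'_y\in N$ which is congruent to it modulo a high power of $p$, and whose direction is close to the inward normal of the corresponding facet. The $\lambda'_y$ are then the facet normals of a simple polytope of the same combinatorial type. Condition \eqref{support} persists. Each $\omega_\sigma$ is a rational multiple of $\bigwedge_{y\in\sigma}\lambda_y$; replace it by the same multiple of $\bigwedge_{y\in\sigma}\lambda'_y$. The new coefficients are $p$--integral and congruent to the old ones modulo $p^{p+1}$, so the argument is unchanged.

We now have $\dim H_*(X;\FF_p)<\dim E^2$, where $E^2$ is taken with coefficients in $\FF_p$. This inequality persists under products with $\CP^1$, which gives all $n\ge 3p-1$. By the universal coefficient theorem its left side is the rank of $H^*(X;\ZZ_p)$ plus twice the number of its finite cyclic summands. Its right side is the same expression for $A\otimes\ZZ_p$. So these modules are not isomorphic.
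\end{proof}

\subsection{The cycle map}
For a complete toric variety, the Chow group $CH_k$ is the integral group $E^2_{k,k}$, and the cycle map is the edge homomorphism; see \cite{FS,Fr}.

\begin{cor}\label{chow}
For each prime $p$ there is a projective simplicial toric variety of dimension $3p-1$ for which $CH_p/p\to H_{2p}(-;\FF_p)$ is not injective. There is one of dimension $3p+1$ for which $CH_{p+1}\to H_{2p+2}(-;\ZZ)$ is not injective.
\end{cor}

\begin{proof}
The class $\alpha\in CH_p(X)$ above is not divisible by $p$, but its image in $H_{2p}(X;\ZZ)$ is. This gives the first claim.

The toric surface $X'$ with rays $\pm(1,0)$ and $\pm(1,p)$ has $CH_1(X')\cong\ZZ^2\oplus\ZZ/p$. Let $\beta$ generate the torsion. For toric varieties $CH_*(X\times X')=CH_*(X)\otimes CH_*(X')$ \cite{FMSS}, so $\alpha\times\beta\ne0$. Its homology class vanishes because $p\beta=0$.
\end{proof}

\section{The cohomology ring in dimension eight}\label{eight}

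Let $B=\ZZ^2$ be generated by $z_0,z_1,z_2$ with $z_0+z_1+z_2=0$. In $N'=B\oplus B$ the vectors $u_i=(z_i,0)$ and $v_i=(z_i,z_i)$ span the rays of the fan of $\CP^2\times\CP^2$. Let $X'$ be its blow up at the three fixed points $\{u_i,u_j,v_i,v_j\}$, $i\ne j$. The new rays are spanned by $w_k=(-2z_k,-z_k)$, where $\{i,j,k\}=[2]$.

Let $X$ be the toric orbifold with the same fan and the lattice $N=2B\oplus B$. The natural map $f:X\to X'$ is the quotient by $G=N'/N\cong(\ZZ/2)^2$. For an edge $\tau$ of $K$, write $V(\tau)\subset X$ and $V'(\tau)\subset X'$ for the orbit closures. Call $\tau$ \emph{mixed} if it joins $u_i$ or $v_i$ to $u_j$ or $v_j$ with $i\ne j$. The group $G\cap T_\tau$ is generated by the classes of the two rays. So $V(\tau)\to V'(\tau)$ has degree one if $\tau$ is mixed, and even degree otherwise.

\begin{prop}\label{ringfail}
For this $X$, the graded rings $H^*(X;\ZZ)$ and $A$ are not isomorphic.
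\end{prop}

\begin{proof}
The group $H_4(X')$ has a basis consisting of the duals of the three quadratic monomials in the hyperplane classes, and the classes $\epsilon_k$ of planes in the exceptional divisors. Let $\kappa\in H^4(X';\ZZ)$ take the value $1$ on all six. Since $X'$ is smooth, $\kappa$ is a sum of products of classes of degree two.

A mixed edge lies in exactly one of the three blown up cones. So $[V'(\tau)]$ is a monomial minus one $\epsilon_k$, and $\kappa$ vanishes on it. Hence $f^*\kappa$ is even on every $V(\tau)$. By \eqref{cellular}, its image in $A^{2,2}$ is divisible by $2$. We show that $f^*\kappa$ is nevertheless nonzero in $H^4(X;\FF_2)$.

Use section \ref{fail} with $p=2$ and $t_i=u_i$. Define $\phi:K\to\Delta^2$ by $\phi(u_k)=\phi(v_k)=k+1$ modulo $3$ and $\phi(w_k)=k$. Then $c_S=\phi^*(S^*)$ satisfies \eqref{support}. It suffices to check this on edges, and it is clear for mixed edges and for the edges $u_kv_k$. An edge joining $w_k$ to $u_i$ or $v_i$ has $i\ne k$. It maps into $[2]-\{i\}$, whose group is generated by $t_i$.

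Work modulo $2$. By Lemma \ref{relation} there is $U\in D_\Delta$ with boundary $[2]\otimes\gamma$. For a triangle $\sigma\in K$ the orbit $T/T_\sigma$ is a circle. So $c_{[2]}(\sigma)\gamma$ bounds a chain $\beta_\sigma$ in it. Put $\beta=\sum\sigma\otimes\beta_\sigma$. Its horizontal boundary vanishes, since it consists of normalized $3$--chains of points. Thus $\xi=\Psi(U)+\beta$ is a $4$--cycle of $D(X)$.

The composite $f_*\Psi$ factors through a chain map $\Psi':C^*(\Delta^2)\otimes C_*(T/G)\to D(X')$. In the source of $\Psi'$, the element $U+\{0,1\}\otimes\gamma$ is a cycle. It is therefore homologous to $1\otimes\ell$ for a $1$--cycle $\ell$ in $T/G$, and $\Psi'(1\otimes\ell)$ is the boundary of $\emptyset\otimes\ell$. So $f_*\xi$ is homologous to $\Psi'(\{0,1\}\otimes\gamma)+f_*\beta$. This cycle lies in filtration $2$, and $\gamma$ represents $u_0\wedge u_1$ modulo $2$. Hence
\[ f_*[\xi]=\sum_{\phi(\tau)=\{0,1\}}\det(u_0,u_1,\tau)\,[V'(\tau)], \]
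where the last two columns of the determinant are the rays of $\tau$. The only edges in this sum which are not mixed are $u_2w_1$ and $v_2w_1$. Their determinants are $0$ and $\pm1$, and $[V'(v_2w_1)]=\epsilon_1$. Therefore $\langle f^*\kappa,\xi\rangle=1$.

Consider the maps
\[ H^2\otimes H^2\longrightarrow H^4/2H^4\longrightarrow A^{2,2}/2A^{2,2}. \]
Here $H^2=A^{1,1}$, and the composite is the product of $A$ reduced modulo $2$. The class $f^*\kappa$ is a nonzero element of the image of the first map which is killed by the second. So the products of classes of degree two span a larger subspace modulo $2$ in $H^*(X;\ZZ)$ than in $A$.
\end{proof}

\begin{theorem}\label{integral}
The groups $H^*(X;\ZZ)$ and $A$ are isomorphic for all quasitoric orbifolds $X$ of dimension $2n$ if and only if $n\le4$. The graded rings are isomorphic for all such $X$ if and only if $n\le3$.
\end{theorem}

\begin{proof}
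If $n\le4$, then Theorem \ref{groups} applies at every prime, and a finitely generated abelian group is determined by its completions. If $n\ge5$, apply Theorem \ref{counter} with $p=2$. The remaining assertions are Propositions \ref{three} and \ref{ringfail}.
\end{proof}

\begin{remark}
For odd $p$, the ring isomorphism $H^*(X;\ZZ_p)\cong A\otimes\ZZ_p$ holds for $n\le3p-4$ and can fail for $n\ge3p-1$. For the two values in between, Theorem \ref{groups} gives the groups and the associated graded ring. Whether the ring itself is given by $A$ in these two dimensions is left open.
\end{remark}

\end{document}
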